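\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\fh}{facet-Hamiltonian}
\newcommand{\bb}{{\mid}}

\title{Facet-Hamiltonicity of Coxeter Permutahedra\\ and Tree Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle in the skeleton of a polytope is \emph{\fh} if it meets every facet in a single nonempty arc. Such cycles are known to exist in the permutahedra of types $A$ and $B$, and in the associahedra of all finite types. We prove the following:
\begin{itemize}
\item The permutahedron of a Weyl group of rank at least two is \fh{} if and only if its Dynkin diagram has no branch node. In particular, type $F_4$ is \fh{}, whereas $D_n$ ($n\ge4$), $E_6$, $E_7$ and $E_8$ are not. The same criterion holds for all finite Coxeter groups of rank at least two without a component of type $H_4$.
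\item The graph associahedron of every tree on at least three vertices is \fh{}. Among trees, cycles were previously known for paths and stars, and \fh{} paths for caterpillars.
\end{itemize}
\end{abstract}

\section{Introduction}

Can one walk along the edges of a polytope and return to the start, having entered each facet exactly once? Akitaya, Cardinal, Felsner, Kleist, and Lauff~\cite{ACFKL} call a cycle or path $C$ in the skeleton \emph{\fh} if $f\cap C$ is nonempty and connected for every facet $f$. A polytope is \emph{\fh} if it has such a cycle. They construct these cycles in the classical permutahedra, in the generalized associahedra of all finite types, and in several graph associahedra. We continue the study of the first and the last of these families.

\subsection{Permutahedra}

Let $W$ be a finite Coxeter group with simple generators $S$. Its \emph{permutahedron} $\Perm(W)$ is the convex hull of a generic orbit in the reflection representation. The $(n-1)$-dimensional permutahedron of type $A$ is \fh{} for all $n\ge 3$~\cite[Theorem~2]{ACFKL}. The corresponding statement for type $B$ was conjectured in~\cite{ACFKL} and proved, in every dimension $d\geq 2$, by Behrooznia, Brenner, Merino, M\"utze, Rieck, and Verciani~\cite{BBMMRV}.

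As associahedra of all types are \fh{}, one might expect the same of permutahedra. It turns out that the answer depends on the shape of the diagram. A \emph{branch node} is a node with three neighbors.

\begin{theorem}\label{thm:perm}
Let $W$ be a finite Coxeter group of rank at least $2$ with no component of type $H_4$. Then $\Perm(W)$ is \fh{} if and only if the diagram of $W$ has no branch node. If $W$ has a component of type $D_n$ with $n\ge5$, $E_6$, $E_7$ or $E_8$, then $\Perm(W)$ does not even have a \fh{} path.
\end{theorem}

Since $H_4$ is not crystallographic, this settles the question for all Weyl groups. The negative part rests on an inequality between the numbers of facets of different types, which the branch node violates. The exception is $D_4$, where equality holds and a structural argument is needed. For $F_4$ we give a cycle with a symmetry of order eight.

\subsection{Graph associahedra}

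The graph associahedron $\mathcal A(G)$ of a connected graph $G$ has one facet for each nonempty proper vertex set that induces a connected subgraph~\cite{CD}. It is asked in~\cite{ACFKL} whether $\mathcal A(G)$ is always \fh{}. Among trees, that paper gives cycles for paths and stars, and \fh{} paths for caterpillars. We answer the question for all trees.

\begin{theorem}\label{thm:tree}
For every tree $G$ on at least three vertices, $\mathcal A(G)$ is \fh{}.
\end{theorem}

\subsection{Related work}

\paragraph{Hamiltonian cycles.}
Conway, Sloane, and Wilks~\cite{CSW} showed that Coxeter permutahedra have Hamiltonian cycles in the usual sense. Thus the two notions of Hamiltonicity differ on this family. Graph associahedra of graphs with at least two edges are Hamiltonian by a theorem of Manneville and Pilaud~\cite{MP}.

\paragraph{Rhombic strips.}
If $W$ is the symmetry group of a regular polytope, then \fh{} cycles of $\Perm(W)$ are encoded by \emph{rhombic strips} in the face lattice of that polytope~\cite{ACFKL}. In these terms, \cite{BBMMRV} treats the hypercubes and we treat the $24$-cell. The same paper characterizes the $3$-polytopes that admit a rhombic strip, so we include the case $H_3$ only for completeness. It also observes that each element of a strip has two upper or two lower neighbors. This is a local version of the case $m=2$ of our Lemma~\ref{lem:count} for linear diagrams.

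\paragraph{Gray codes for forests.}
Koda and Ruskey~\cite{KR} list the ideals of a forest by a reflected Gray code. The bar in our Lemma~\ref{lem:sweep} follows their scheme. What we add is a maximal chain of ideals that moves along with it. The operation of expelling a vertex from a tubing is taken from~\cite{ACFKL}.

\subsection{Open problems}

\paragraph{Type $H_4$.}
We have not decided whether $\Perm(H_4)$ is \fh{}, that is, whether the face lattice of the $600$-cell has a rhombic strip. The inequality that excludes $E_6$, $E_7$ and $E_8$ holds here, with little room: $1200\le720+600$.

\paragraph{Graph associahedra.}
The question of~\cite{ACFKL} remains open for general connected graphs. Our proof uses that the tubes with a given top vertex form the lattice of ideals of a forest.

\subsection{Plan of the paper}

Section~\ref{sec:perm} proves Theorem~\ref{thm:perm}, first the obstructions and then the constructions. Section~\ref{sec:tree} proves Theorem~\ref{thm:tree} and can be read independently.

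\section{Facet-Hamiltonian cycles in permutahedra}\label{sec:perm}

\subsection{Tools}

We use standard facts on finite Coxeter groups, including their classification and orders~\cite{H}. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. The vertices of $\Perm(W)$ are the elements of $W$, and the edges are the pairs $\{w,ws\}$ with $s\in S$. So a walk is given by its starting vertex and a word over $S$.

The facets of \emph{type} $s$ are the cosets $wW_{S\setminus\{s\}}$. They partition the vertices, and their number is
\[
N_s=|W|/|W_{S\setminus\{s\}}|\ge2 .
\]
A step with letter $s$ changes the current facet of type $s$ and keeps the facets of all other types.

A \emph{tour} is a closed walk that enters every facet exactly once. No facet contains a whole \fh{} cycle, since there is another facet of the same type. Hence the \fh{} cycles are exactly the tours of length at least three that repeat no vertex. The letter $s$ occurs $N_s$ times in a tour, and $N_s-1$ times in a \fh{} path.

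\begin{lemma}\label{lem:count}
Let $t\in S$ and $K\subseteq S\setminus\{t\}$ with $|K|\ge2$. Put $J=S\setminus K$ and $m=|W_J|/|W_{J\setminus\{t\}}|$, and assume $m<N_t$. If $\Perm(W)$ has a tour or a \fh{} path, then
\[
N_t\le(m-1)\sum_{s\in K}N_s .
\]
If equality holds, then in every tour there are exactly $m-1$ letters $t$ between any two cyclically consecutive letters from $K$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{s\in K}N_s$. Removing the steps with letters in $K$ cuts a tour into $\Sigma$ pieces, each inside one coset of $W_J$. As $W_J\cap W_{S\setminus\{t\}}=W_{J\setminus\{t\}}$, such a coset meets exactly $m$ facets of type $t$.

The tour passes through the facets of type $t$ in a cyclic order. So a piece with $k$ letters $t$ meets $\min(k+1,N_t)$ of them. Since $m<N_t$, this gives $k\le m-1$. Summing over the pieces proves both claims for tours.

A \fh{} path is cut into $\Sigma-|K|+1\le\Sigma-1$ pieces, again with at most $m-1$ letters $t$ each. Thus $N_t-1\le(m-1)(\Sigma-1)$, and the inequality follows from $m\ge2$.
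\end{proof}

If $W$ is the symmetry group of a regular polytope $Q$, then the vertices of $\Perm(W)$ are the flags of $Q$, and its facets correspond to the nonempty proper faces of $Q$. A step changes one face of the flag.

\begin{lemma}\label{lem:simple}
If $W$ is the symmetry group of a regular polytope, then no tour of $\Perm(W)$ repeats a vertex.
\end{lemma}

\begin{proof}
Suppose that a repeated flag $\Phi$ splits the tour into two nonempty closed walks. If one of them changes the face of dimension $i$, then it must enter the $i$-face of $\Phi$. So each dimension is changed by only one of the two walks. Let the first change dimension $i$ and the second dimension $j\ne i$. Then the first walk enters all $i$-faces while keeping the $j$-face of $\Phi$. But no nonempty proper face of a polytope is incident to all faces of another dimension.
\end{proof}

\subsection{Type $D$ and $E$ permutahedra}

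\begin{proposition}\label{prop:DE}
The permutahedra of types $D_n$ with $n\ge5$, $E_6$, $E_7$ and $E_8$ have neither a tour nor a \fh{} path.
\end{proposition}

\begin{proof}
Let $t$ be the branch node. First let $K$ consist of its three neighbors. Then $t$ commutes with the rest of $J$, so $m=2$, and Lemma~\ref{lem:count} demands $N_t\le\sum_{s\in K}N_s$. Table~\ref{tab:count} shows that this fails for $D_5$, $D_6$, $E_6$, $E_7$ and $E_8$.

\begin{table}[ht]
\centering\small
\begin{tabular}{crlrllr}
$W$ & $|W|$ & $W_{S\setminus\{t\}}$ & $N_t$ & $W_{S\setminus\{s\}}$, $s\in K$ & $N_s$, $s\in K$ & sum\\ \hline
$D_4$ & 192 & $A_1A_1A_1$ & 24 & $A_3,\ A_3,\ A_3$ & 8, 8, 8 & 24\\
$D_5$ & 1920 & $A_1A_1A_2$ & 80 & $A_4,\ A_4,\ A_1A_3$ & 16, 16, 40 & 72\\
$D_6$ & 23040 & $A_1A_1A_3$ & 240 & $A_5,\ A_5,\ A_2A_3$ & 32, 32, 160 & 224\\
$E_6$ & 51840 & $A_1A_2A_2$ & 720 & $A_5,\ A_1A_4,\ A_1A_4$ & 72, 216, 216 & 504\\
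$E_7$ & 2903040 & $A_1A_2A_3$ & 10080 & $A_6,\ A_1A_5,\ A_2A_4$ & 576, 2016, 4032 & 6624\\
$E_8$ & 696729600 & $A_1A_2A_4$ & 483840 & $A_7,\ A_1A_6,\ A_3A_4$ & 17280, 69120, 241920 & 328320
\end{tabular}
\caption{Facets at the branch node and at its neighbors. The group of type $A_k$ has order $(k+1)!$.}
\label{tab:count}
\end{table}

For $D_n$ with $n\ge7$, let $K$ instead consist of the two leaves adjacent to $t$. Then $J$ is a diagram of type $A_{n-2}$ with $t$ at one end, so $m=n-1$. From $|W|=2^{n-1}n!$ we get $N_s=2^{n-1}$ for $s\in K$, and
\[
N_t=\frac{2^{n-1}n!}{4\,(n-2)!}=2^{n-3}n(n-1).
\]
Lemma~\ref{lem:count} now demands $n(n-1)\le8(n-2)$, which is false for all $n\ge7$.
\end{proof}

\subsection{The type $D_4$ permutahedron}

The group of type $D_4$ consists of the signed permutations of $e_1,\dots,e_4$ with an even number of sign changes. We call the eight vectors $\pm e_i$ \emph{points}, and the four pairs $\{e_i,-e_i\}$ \emph{axes}. We identify $w$ with the triple $(x,y,z)=(we_1,we_2,we_3)$. Every triple of points on distinct axes occurs exactly once.

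Let $t$ be the branch node and $a,b,c$ the leaves. They act as follows:
\begin{itemize}
\item $a$ swaps $x$ and $y$, and $t$ swaps $y$ and $z$;
\item each of $b$ and $c$ replaces $z$ by a point on the axis not used by $x,y,z$.
\end{itemize}
The facet of type $a$ through $(x,y,z)$ corresponds to the point $x$. The facet of type $t$ corresponds to the unordered pair $\{x,y\}$.

\begin{proposition}\label{prop:D4}
The permutahedron of type $D_4$ has no tour.
\end{proposition}

\begin{proof}
Suppose there is a tour. By the first row of Table~\ref{tab:count} and the equality case of Lemma~\ref{lem:count}, its word alternates between $t$ and letters from $\{a,b,c\}$.

The first entry of the triple runs through the eight points in a cyclic order. For a point $x$, let $L(x)=(y_0,\dots,y_\ell)$ list the successive values of the second entry while the first entry is $x$. Here $\ell$ is the number of letters $t$ during this time. In the cyclic order, $y_0$ is the predecessor of $x$ and $y_\ell$ is its successor. The lists have three properties.
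\begin{enumerate}
\item[(L1)] We have $\ell\ge2$, the entries of $L(x)$ are distinct, and any three consecutive entries lie on distinct axes.
\item[(L2)] If $x'$ is the successor of $x$, then the second entry of $L(x')$ is the second-to-last entry of $L(x)$.
\item[(L3)] If $y$ is an inner entry of $L(x)$, then $x$ does not occur in $L(y)$.
\end{enumerate}
For (L1), note that $\ell=1$ would give the subword $tatat$. It equals $a$ in $W$, so the tour would be back in the same facet of type $t$ after only three letters $t$. The entries are distinct because the pairs $\{x,y_i\}$ are consecutive facets of type $t$. Just after the second entry becomes $y_i$, the triple is $(x,y_i,y_{i-1})$. If $i<\ell$, the next letter is $b$ or $c$, and it chooses $y_{i+1}$ on the remaining axis.

For (L2), the letters $a,t$ take $(x,y_\ell,y_{\ell-1})$ to $(y_\ell,y_{\ell-1},x)$. For (L3), the facet $\{x,y\}$ is both entered and left while the first entry is $x$.

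Call a point \emph{short} if its list has three entries. A short point exists. Indeed, the eight values of $\ell$ sum to $24$, so otherwise they all equal $3$. Then (L1) gives $y_3=-y_0$ in every list, and the cyclic order of the eight points has period four, which is absurd.

For a short point $p$, let $f(p)$ be the middle entry of its list. We make three claims about a short point $p$ with $L(p)=(u,q,v)$.

\emph{Claim 1. The entries of $L(q)$ are $-u,-p,-v$, in some order. In particular, $q=f(p)$ is short.}
By (L2), $q$ is an inner entry of $L(u)$, $L(p)$ and $L(v)$. By (L3), none of $u,p,v$ occurs in $L(q)$. The points $p,u,q,v$ lie on four distinct axes, so only $-u,-p,-v$ remain, and $L(q)$ has at least three entries.

\emph{Claim 2. No two short points are consecutive in the cyclic order.}
If $v$ is short, then $L(v)=(p,q,v')$ by (L2). Applying Claim~1 to both $p$ and $v$ gives $v'=u$. So the cyclic order closes after three points, a contradiction.

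\emph{Claim 3. We have $f(f(p))\ne-p$.}
Otherwise $L(q)$ has middle entry $-p$ and ends $-u,-v$. By Claim~1, the entries of $L(-p)$ are then $u,-q,v$. The middle one is short, so by Claim~2 it is neither $u$ nor $v$. Hence $u$ and $v$ are the cyclic neighbors of both $p$ and $-p$. So the cyclic order closes after four points, a contradiction.

By Claims 1 and 3, the point $r=f(q)$ is $-u$ or $-v$. The two cases are symmetric, so let $r=-u$. Then $L(q)$ has ends $-p,-v$, and the entries of $L(r)$ are $p,-q,v$. The middle one is not $-q$, by Claim~3 applied to $q$. It is not $v$, by Claim~2. So $L(r)$ has middle entry $p$ and ends $-q,v$. Claim~1 applied to $r$ now puts $-v$ into $L(p)=(u,q,v)$, which contradicts (L1).
\end{proof}

\subsection{The type $F_4$ permutahedron}

The group of type $F_4$ is the symmetry group of the $24$-cell. Let $e_0,\dots,e_3$ be the standard basis of $\mathbb R^4$ and put $e_{i+4}=-e_i$, with indices modulo $8$. Below, $i,j,k,l$ are indices that are pairwise distinct modulo $4$. The $24$-cell has the following faces:
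\begin{itemize}
\item $24$ vertices $e_i+e_j$, written $ij$;
\item $96$ edges $i\bb jk=\{ij,ik\}$;
\item $64$ triangles $i\bb jkl=\{ij,ik,il\}$ and $32$ triangles $ijk=\{ij,ik,jk\}$;
\item $8$ octahedra $O_i$, spanned by the six vertices with an index $i$, and $16$ octahedra $O_{ijkl}$, spanned by the six vertices with both indices in $\{i,j,k,l\}$.
\end{itemize}
The map $\rho\colon e_i\mapsto e_{i+1}$ is a symmetry of order $8$ that adds $1$ to all indices. As $\rho^4=-\mathrm{id}$ fixes no nonempty proper face, these $240$ faces form $30$ orbits of size $8$.

\begin{proposition}\label{prop:F4}
The permutahedron of type $F_4$ is \fh{}.
\end{proposition}

\begin{proof}
Start with the flag $\Phi=(03,\ 3\bb01,\ 013,\ O_{0123})$. Read the following $30$ faces line by line, and let each of them replace the face of the same dimension in the current flag:
\[
\begin{array}{l}
O_{0136},\ \ 0\bb13,\ \ 0\bb136,\ \ 0\bb36,\ \ 036,\ \ 3\bb06,\ \ 3\bb016,\\[3pt]
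O_{3},\ \ 3\bb056,\ \ 3\bb05,\ \ 35,\ \ 3\bb025,\ \ 3\bb25,\ \ 3\bb245,\ \ 3\bb45,\ \ 3\bb456,\ \ 3\bb56,\\[3pt]
O_{3456},\ \ 356,\ \ 5\bb36,\ \ 56,\ \ 5\bb346,\ \ 5\bb46,\ \ 456,\ \ 6\bb45,\ \ 6\bb345,\ \ 6\bb35,\ \ 36,\ \ 6\bb34,\ \ 346.
\end{array}
\]
Each new face is incident to the other three faces of the current flag, as can be read off from the indices. So this is a walk $P$ in $\Perm(F_4)$. It ends in $(36,\ 6\bb34,\ 346,\ O_{3456})=\rho^3\Phi$.

The $30$ faces lie in distinct orbits:
\begin{itemize}
\item The vertices $35,56,36$ have index differences $\pm2,\pm1,\pm3$.
\item Shifted to the form $0\bb jk$, the edges have $jk=13,36,35,25,27,12,23,16,17,67,57,56$.
\item Shifted to the form $0\bb jkl$, the triangles of the first kind have $jkl=136$, $356$, $235$, $257$, $127$, $123$, $167$, $567$.
\item The triangles $036,356,456,346$ have cyclic gap sequences $(3,3,2)$, $(2,1,5)$, $(1,1,6)$, $(1,2,5)$.
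\item The octahedra $O_{0136}$ and $O_{3456}$ have gap sequences $(1,2,3,2)$ and $(1,1,1,5)$, and $O_3$ is of the other kind.
\end{itemize}
So $P$ enters exactly one face of each orbit. Since $\rho^3$ generates $\langle\rho\rangle$, the concatenation of $P,\rho^3P,\rho^6P,\dots,\rho^{21}P$ is a tour. By Lemma~\ref{lem:simple} it is a cycle.
\end{proof}

\subsection{The type $H_3$ permutahedron}

\begin{proposition}\label{prop:H3}
The permutahedron of type $H_3$ is \fh{}.
\end{proposition}

\begin{proof}
Label the icosahedron with two poles $p,q$ and the residues modulo $10$. Its triangles are $\{i,i+1,i+2\}$ for all $i$, $\{p,i,i+2\}$ for even $i$, and $\{q,i,i+2\}$ for odd $i$. Read the following table line by line. It gives the vertices $x$ in a cyclic order, each with a list $(y_0,\dots,y_\ell)$ that leads from its predecessor to its successor.
\[
\begin{array}{llll}
p\colon(8,0) & 0\colon(p,8,9) & 9\colon(0,8,7) & 7\colon(9,8,6,5)\\
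5\colon(7,6,4,3) & 3\colon(5,4,2,1,q) & q\colon(3,5,7,9,1) & 1\colon(q,9,0,2)\\
2\colon(1,0,p,4) & 4\colon(2,p,6) & 6\colon(4,p,8) & 8\colon(6,p)
\end{array}
\]
For each $x$ and $i=1,\dots,\ell$, step from the edge $xy_{i-1}$ to the edge $xy_i$ while keeping the vertex $x$ and the triangle $xy_{i-1}y_i$. Between two such steps the edge is fixed, and we change the vertex and the triangle as needed, by one step each.

Each of the $12$ vertices and $30$ edges is entered once. The triangles are entered in the order
\[
\begin{array}{l}
p80,\ 890,\ 789,\ 678,\ 567,\ 456,\ 345,\ 234,\ 123,\ q13,\\
q35,\ q57,\ q79,\ q91,\ 901,\ 012,\ p02,\ p24,\ p46,\ p68 .
\end{array}
\]
Hence the walk is a tour, and Lemma~\ref{lem:simple} applies.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $W_1,\dots,W_k$ be the components of $W$. Then $\Perm(W)$ is the product of the polytopes $\Perm(W_i)$. A closed walk is a tour if and only if, for each $i$, its letters from $W_i$ form a tour of $\Perm(W_i)$. Likewise, a \fh{} path induces such a path in each factor. The components with a branch node are those of types $D_n$ ($n\ge4$) and $E_6,E_7,E_8$. So Propositions~\ref{prop:DE} and~\ref{prop:D4} give all the negative statements.

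Now suppose there is no branch node. Then each component has a tour without repeated vertices. For $A_1$ it is the word $ss$, and in rank $2$ it is the boundary of a polygon. For types $A$ and $B$ of higher rank it is given by the theorems of~\cite{ACFKL} and~\cite{BBMMRV} quoted in the introduction. For $F_4$ and $H_3$ it is given by Propositions~\ref{prop:F4} and~\ref{prop:H3}. This settles the case $k=1$.

For $k\ge2$, cut the word of the $i$th tour into nonempty parts $u_iv_i$. Then $u_1\cdots u_kv_1\cdots v_k$ is a tour of length at least four. No vertex repeats within either half. Apart from their common endpoints, the two halves are distinguished by the position in the first factor. So this tour is a cycle.
\end{proof}

\section{Facet-Hamiltonian cycles in tree associahedra}\label{sec:tree}

\subsection{Graph associahedra}

Let $G$ be a connected graph on $n$ vertices. A \emph{tube} is a nonempty proper vertex set that induces a connected subgraph. Two tubes are \emph{compatible} if one contains the other, or if they are disjoint and no edge joins them. The facets of $\mathcal A(G)$ are the tubes. Its vertices are the \emph{maximal tubings}, that is, the sets of $n-1$ pairwise compatible tubes. Two maximal tubings are adjacent if they differ in one tube~\cite{CD}. For convenience we add the full vertex set to every tubing.

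\subsection{Tools}

Let $F$ be a rooted forest in which the roots, and the children of each vertex, are ordered from left to right. An \emph{ideal} is a vertex set closed under taking parents. An \emph{ordering} is a list of all vertices in which parents precede their children. Its prefixes, regarded as sets, are ideals.

A \emph{marked ordering} is an ordering with one extra symbol, the \emph{bar}, inserted anywhere. The ideal in front of the bar is \emph{marked}. A \emph{sweep} of $F$ is a sequence of marked orderings, each obtained from the previous one by swapping two adjacent symbols, such that for every ideal $I$:
\begin{enumerate}
\item[(S1)] the times at which $I$ is a prefix, ignoring the bar, form a nonempty interval;
\item[(S2)] the times at which $I$ is marked form a nonempty interval.
\end{enumerate}
The reverse of a sweep is again a sweep.

\begin{lemma}\label{lem:sweep}
One can choose a sweep $M(F)$ for every forest $F$ so that the following hold.
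\begin{enumerate}
\item[(i)] $M(F)$ starts with the bar, followed by the preorder of $F$.
\item[(ii)] For each tree $T$ of $F$, the last ordering of $M(F)$ restricts to the first or the last ordering of $M(T)$.
\item[(iii)] If $T$ is a tree with root $w$, then the orderings of $M(T)$ are those of $M(T-w)$, preceded by $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. For the empty forest, the bar alone is a sweep. For a tree $T$ with root $w$, swap the bar with $w$ and then run $M(T-w)$ behind $w$.

Otherwise, let $T$ be the last tree of $F$ and let $F'=F-T$. We follow $M(T)$, with its bar replaced by a \emph{block} that holds a marked ordering of $F'$. Initially the block holds the first term of $M(F')$. We use two rules.
\begin{itemize}
\item When $M(T)$ swaps its bar with a vertex, that vertex passes through the block, one symbol at a time.
\item At the start, and after each such passage, we run $M(F')$ inside the block, alternately forwards and backwards.
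\end{itemize}
Properties (i) and (ii) follow from the construction and the induction hypothesis.

The ideals of $F$ are the sets $I'\cup I$, where $I'$ is an ideal of $F'$ and $I$ is an ideal of $T$. While $M(T)$ marks $I$, the block runs through $M(F')$ exactly once. This gives (S2).

During a passage, the prefix of any given length changes at most once. So to check (S1) we may treat each passage as a single step. If $\emptyset\ne I'\ne F'$, then $I'\cup I$ is a prefix exactly when $M(T)$ marks $I$ and $I'$ is a prefix of the block. These times form a nonempty interval.

It remains to consider $I$ and $F'\cup I$. The set $I$ is a prefix exactly when it is a prefix in $M(T)$ and at least $|I|$ vertices precede the bar of $M(T)$. For $F'\cup I$ the condition is the same with ``at most''. Consider the interval in which $I$ is a prefix in $M(T)$. By (S2), the bar has exactly $|I|$ vertices in front of it during one nonempty subinterval. The bar moves one position at a time, so it stays on one side of this position before the subinterval, and on one side after it. Hence each of the two conditions holds during a nonempty interval.
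\end{proof}

\subsection{Tree associahedra}

Root the tree $G$ at a leaf $r$, and order the children of each vertex arbitrarily. Let $T_v$ consist of $v$ and its descendants. Every tube has a unique \emph{top} vertex, the one closest to $r$. The connected sets with top $v$ are exactly the nonempty ideals of $T_v$.

For an ordering $\pi$ of $T_v$, let $N(\pi)$ be the set of its nonempty prefixes. We call $\pi$ \emph{extreme} if it is the first or the last ordering of $M(T_v)$. By Lemma~\ref{lem:sweep}, an extreme ordering of $T_v$ restricts to an extreme ordering of $T_c$ for each child $c$ of $v$.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We first construct a \fh{} path and then close it.

\emph{The path.} Suppose the current maximal tubing contains $N(\pi)$ for an extreme ordering $\pi$ of $T_v$. Each of its other tubes contains $T_v$, or is disjoint from $T_v$ and not joined to it. So we may exchange tubes strictly inside $T_v$ without regard to the others. We \emph{process} $v$ in three stages.
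\begin{enumerate}
\item Run $M(T_v)$, forwards or backwards, from $\pi$ to its other end $\pi'=(v,x_1,\dots,x_k)$. Each swap of two vertices changes one prefix and is an edge of $\mathcal A(G)$. Moves of the bar are ignored.
\item Expel $v$. That is, for $j=1,\dots,k$, replace the prefix $\{v,x_1,\dots,x_{j-1}\}$ by the component of $x_j$ in $G[\{x_1,\dots,x_j\}]$. This component is a prefix of $\pi'|_{T_c}$, where $c$ is the child of $v$ with $x_j\in T_c$. It is compatible with the components introduced earlier, and it is contained in all remaining prefixes of $\pi'$. So each replacement is an edge. Afterwards the tubes strictly inside $T_v$ are those of the sets $N(\pi'|_{T_c})$, over all children $c$.
\item Process the children of $v$, one after the other.
\end{enumerate}
Let $\alpha$ be the preorder of $G$. We start at $N(\alpha)$ and process $r$. The walk ends in the tubing $\{T_v: v\in V(G)\}$.

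Consider a tube with top $v$. If it is a prefix of the ordering with which the processing of $v$ begins, then it is present from the start (for $v=r$), or from some moment in the expulsion of the parent of $v$. Otherwise it first appears in stage~1 for $v$. By (S1), it is present during exactly one interval of that stage. If it survives the stage, then it is removed in stage~2, unless it equals $T_v$, which stays until the end. No other step involves a tube with top $v$.

So every tube is present during exactly one interval. In particular, each step enters a facet not seen before, and the walk is a \fh{} path.

\emph{Closing the path.} For $v\ne r$, let $P_v$ be the set of vertices that precede $v$ in $\alpha$. These sets are the nonempty proper prefixes of $\alpha$. Go through the vertices $v\ne r$ in the mirrored preorder, in which children are visited from right to left, and replace $T_v$ by $P_v$.

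To see that these steps are edges, let $x\neq r$ precede $u$ in the mirrored preorder. We must check that $P_x$ and $T_u$ are compatible. If $x$ is an ancestor of $u$, then $P_x$ contains neither the parent of $u$ nor a vertex of $T_u$, so the two tubes are disjoint and not joined. Otherwise $x$ lies in a branch to the right of $u$, and then $T_u\subset P_x$.

We have returned to $N(\alpha)$. The closing steps enter exactly the tubes that were present at the start of the path, and they enter each of these once. So the closed walk enters every facet exactly once.

Finally, no vertex of $\mathcal A(G)$ is repeated. The only child $c$ of $r$ comes first among the vertices $v\ne r$ in the mirrored preorder. The last one is a leaf $z$, and $z\ne c$ since $n\ge3$. Thus the tubings strictly inside the closing part, which are pairwise distinct, all contain both $P_c=\{r\}$ and $T_z=\{z\}$. On the path, the tube $\{r\}$ occurs only during stage~1 for $r$, when every tube contains $r$. Hence the closed walk is a \fh{} cycle.
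\end{proof}

\end{document}
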